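\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Weighted inequalities for curved fractional integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two weight norm inequalities for the fractional integrals
\[
T_{\lambda}(f\sigma)(x)=\int |\Phi(x,y)|^{-\lambda}f(y)\,d\sigma(y)
\]
on compact subsets of the plane, where $\Phi$ has nonvanishing rotational curvature. The associated Muckenhoupt characteristic is a supremum over a $2$-parameter family of Knapp boxes. For arbitrary measures and all $1<p,q<\infty$, we show that the characteristic of order $\lambda\leq 1$ controls the norm of $T_{\kappa}:L^{p}(\sigma)\to L^{q}(\omega)$ whenever $\kappa<\tau\lambda$, where
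\[
\frac{1}{\tau}=\max\Big\{1,\ \frac{1}{p'}+\frac{1}{q}+\frac{1}{p'+q}\Big\}.
\]
For kernels singular along a parabola $\tau$ cannot be increased. On $L^{2}$ it equals $\frac45$. For every such $\Phi$, the characteristic controls all orders below $\lambda$ if and only if $\frac1p-\frac1q\geq\frac{1}{p'+q}$.

The main step is an incidence theorem of Szemer\'edi--Trotter type for thickened curves that has no spacing hypothesis. We deduce it from the Furstenberg set theorem of Ren and Wang.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem in two weight theory is to decide how far the norm of an operator is controlled by its Muckenhoupt characteristic, which records only those examples where the kernel is large on a product set. Sawyer and Wang \cite{SaWa} took up this problem for product fractional integrals, whose kernel in the plane is $|x_1-y_1|^{\alpha-1}|x_2-y_2|^{\beta-1}$, and found that the rectangle characteristic need not control the norm. For $p\leq q$ and on compact sets the failure is marginal: it disappears when the singularities are weakened by an arbitrarily small amount (Lemma \ref{flat} below). Here we ask what happens when a singular line is bent into a curve, as in the kernels
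\[
|x_1-y_1|^{\alpha-1}\,|x_2-y_2-(x_1-y_1)^2|^{\beta-1}
\qquad\text{and}\qquad
\big|1-|x-y|^2\big|^{-\lambda}.
\]
Kernels of the second type go back to Strichartz \cite{Str}, and for $\lambda=\frac12$ they dominate the fundamental solution of the planar wave equation at time one. It turns out that the characteristic can now fail by a power. Set
\begin{equation}\label{tau}
\Gamma=\Gamma(p,q)\equiv\frac{1}{p'}+\frac1q+\frac{1}{p'+q},\qquad
\tau\equiv\min\Big\{1,\frac1\Gamma\Big\}.
\end{equation}
Our results fall into two parts.

\begin{enumerate}
\item We first consider kernels $|\Phi(x,y)|^{-\lambda}$, $0<\lambda\leq1$, where $\Phi$ has nonvanishing rotational curvature. No side conditions are placed on the measures.
\begin{enumerate}
\item If $\frac1p-\frac1q\geq\frac{1}{p'+q}$, the characteristic of order $\lambda$ controls the operator of order $\kappa$ exactly when $\kappa<\lambda$, as in the flat case.
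\item For all other $p,q$, including $p=q$, a fixed proportion of the order is lost, whatever the phase $\Phi$.
\item In every case the orders $\kappa<\tau\lambda$ are controlled, and for the parabola $\tau$ is the best possible factor. In particular the sharp factor on $L^2$ is $\frac45$.
\end{enumerate}
\item These bounds come from an incidence theorem for arbitrary measures. A special case states that for probability measures $\mu,\nu$,
\begin{equation}\label{intro}
(\mu\times\nu)\{|\Phi|\leq\delta\}\leq C_\eps\,\delta^{-\eps}\sup_{ab\geq\delta}\ \frac{\delta}{ab}\,\big(\mu(E)\nu(F)\big)^{\frac25},
\end{equation}
where $E\times F$ runs over the Knapp boxes of size $(a,b)$. The exponent $\frac25$ is sharp.
\end{enumerate}

Earlier estimates for curved averages between general measures, such as those of Iosevich, Krause, Sawyer, Taylor and Uriarte-Tuero \cite{IKSTU}, Duan \cite{Dua}, and Ham, Ko and Lee \cite{HaKoLe}, assume power growth of the measures on balls. Likewise, the Szemer\'edi--Trotter bounds for tubes in \cite{GuSoWa,FuRe,DeWa,WaWu,DeOR,OrSh2} assume spacing or non-concentration conditions. The closest predecessor of (\ref{intro}) known to us is the theorem of Orponen and Yi \cite{OrYi}, which finds large cliques in the Katz--Tao configurations that are extremal for the bound of Fu and Ren. Inequality (\ref{intro}) applies to every configuration.

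The deep input to our proof is the Furstenberg set theorem of Ren and Wang \cite{ReWa}, which builds on work of Orponen and Shmerkin \cite{OrSh}. We bring it to bear as follows. If the incidence theorem failed, a nearly extremal Knapp box would yield, in the limit, a measure on incident point-line pairs with an $L^p$ improving property. The Furstenberg theorem forces the two marginals of this measure to have dimensions adding up to more than $3$. Above this threshold Sobolev smoothing applies, and the improving property lets us carry the resulting bound down through all remaining scales.

Several ingredients are borrowed. The boxes are those of Tao and Wright \cite{TaWr} and Christ \cite{Chr}, and our choice of an extremal box is a form of Wolff's two ends reduction \cite{Wol}. Bootstrapping dimensions through Furstenberg estimates is an idea of Orponen, Shmerkin and Wang \cite{OrShWa}. The passage through the scales is modelled on the high-low method of \cite{GuSoWa}.

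We first recall the flat theory.

\section{Flat theory}

We write $|E|_\mu=\mu(E)$. For the Riesz potential $I_\alpha$ on $\R^m$, Sawyer \cite{Saw} characterized the two weight inequality for $p\leq q$ by testing conditions. Off the diagonal, Sawyer and Wheeden \cite{SaWh}, following an idea of Gabidzashvili and Kokilashvili, showed that a characteristic with tails is enough.

\begin{theorem}
Let $1<p<q<\infty$ and $0<\alpha<m$, and let $\sigma,\omega$ be weights on $\R^m$. Then $f\mapsto I_\alpha(f\sigma)$ maps $L^p(\sigma)$ to $L^q(\omega)$ if and only if
\[
\sup_{c\in\R^m,\ r>0}r^{\alpha-m}\,\|s_{c,r}\|_{L^q(\omega)}\|s_{c,r}\|_{L^{p'}(\sigma)}<\infty,
\qquad s_{c,r}(x)=\Big(1+\frac{|x-c|}{r}\Big)^{\alpha-m}.
\]
\end{theorem}

For the product fractional integral $I_{\alpha,\beta}$, the rectangle characteristic suffices under the side conditions of \cite{SaWa}. When $p<q$ it also suffices for doubling weights by Tanaka and Yabuta \cite{TaYa}, and for reverse doubling weights by \cite{SaWa2}. For arbitrary measures we have the following elementary substitute, which is the model for our results.

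\begin{lemma}\label{flat}
Let $1<p\leq q<\infty$, $0<\alpha<\alpha'<1$ and $0<\beta<\beta'<1$. If $\sigma$ and $\omega$ are supported in the unit square, then
\[
\|I_{\alpha',\beta'}(f\sigma)\|_{L^q(\omega)}\leq C\Big(\sup_{I,J}|I|^{\alpha-1}|J|^{\beta-1}|I\times J|_\omega^{\frac1q}|I\times J|_\sigma^{\frac1{p'}}\Big)\|f\|_{L^p(\sigma)}.
\]
\end{lemma}

\begin{proof}
The kernel is at most $C\sum_{s,t}s^{\alpha'-1}t^{\beta'-1}\sum_R\one_R(x)\one_{3R}(y)$, where $s,t\leq1$ are dyadic and $R$ runs over the dyadic $s\times t$ rectangles. By H\"older's inequality, bounded overlap and $p\leq q$, the term with index $(s,t)$ has norm at most $Cs^{\alpha'-\alpha}t^{\beta'-\beta}$ times the supremum. These bounds are summable.
\end{proof}

The proof works because at each scale the kernel splits into product sets with bounded overlap. A curved kernel has no such splitting.

\section{Curved theory}

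Fix compact sets $X,Y\subset\R^2$ and a real function $\Phi\in C^\infty(\R^2\times\R^2)$. We assume throughout the \emph{rotational curvature condition} of Phong and Stein \cite{PhSt}: at every zero of $\Phi$ in $X\times Y$,
\begin{equation}\label{curv}
\nabla_x\Phi\neq0,\qquad\nabla_y\Phi\neq0,\qquad
\varkappa\equiv\sum_{i,j}\Phi_{x_iy_j}\,e_ie_j'\neq0,
\end{equation}
where $e\perp\nabla_x\Phi$ and $e'\perp\nabla_y\Phi$ are unit vectors. Examples are the circle $1-|x-y|^2$, the parabola
\begin{equation}\label{parabola}
\Phi(x,y)=x_2-y_2-(x_1-y_1)^2,\qquad X=Y=[-6,6]^2,
\end{equation}
and the point-line phase
\[
\Psi(\xi,\eta)\equiv\xi_2+\eta_2-\xi_1\eta_1 .
\]
Let $\omega$ and $\sigma$ be finite positive Borel measures on $X$ and $Y$ respectively. For $\lambda>0$ and $1<p,q<\infty$, let $\N_{p,q}^\lambda(\sigma,\omega)$ be the best constant in
\[
\|T_\lambda(f\sigma)\|_{L^q(\omega)}\leq\N_{p,q}^\lambda(\sigma,\omega)\|f\|_{L^p(\sigma)},\qquad
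T_\lambda(f\sigma)(x)\equiv\int_Y|\Phi(x,y)|^{-\lambda}f(y)\,d\sigma(y),
\]
for $f\geq0$. The kernel is $+\infty$ where $\Phi=0$. Constants may depend on $\Phi,X,Y$ and the indices, but never on the measures.

\begin{definition}
A \emph{Knapp box of size} $(a,b)$, where $a,b>0$, is a Borel product set $E\times F\subset X\times Y$ with $\diam E\leq a$, $\diam F\leq b$, and $|\Phi|\leq ab$ on $E\times F$. The \emph{characteristic of order} $\lambda$ is
\[
\A_{p,q}^\lambda(\sigma,\omega)\equiv\sup\ (ab)^{-\lambda}\,|E|_\omega^{\frac1q}\,|F|_\sigma^{\frac1{p'}},
\]
the supremum being over all Knapp boxes of all sizes.
\end{definition}

Taking $f=\one_F$ gives $\A_{p,q}^\lambda\leq\N_{p,q}^\lambda$. Also $X\times Y$ is itself a Knapp box of size $(C,C)$, so
\begin{equation}\label{total}
|X|_\omega^{\frac1q}|Y|_\sigma^{\frac1{p'}}\leq C\,\A_{p,q}^\lambda(\sigma,\omega).
\end{equation}

\begin{remark}
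A Knapp box of size $(a,b)$ containing $(x_0,y_0)$ lies in the product of the two curved rectangles
\[
\{x\in X:|x-x_0|\leq a,\ |\Phi(x,y_0)|\leq ab\},\qquad
\{y\in Y:|y-y_0|\leq b,\ |\Phi(x_0,y)|\leq ab\}.
\]
By (\ref{mixed}) below, this product is a Knapp box of size $(Ca,Cb)$. So, up to a constant, the characteristic is a supremum over a base point and two side lengths, like the rectangle characteristic.
\end{remark}

After rescaling, every small Knapp box looks like the point-line phase.

\begin{lemma}\label{rescale}
There are $c_0>0$ and a closed disc $\B$, centered at the origin and of radius at least $3$, with the following property. If $0<a,b\leq c_0$, $(x_0,y_0)\in X\times Y$ and $|\Phi(x_0,y_0)|\leq ab$, then there are smooth injective maps $x(\xi)$ and $y(\eta)$ on $2\B$ such that:
\begin{enumerate}
\item $\Theta(\xi,\eta)\equiv(ab)^{-1}\Phi(x(\xi),y(\eta))$ satisfies $\|\Theta-\Psi\|_{C^N(2\B\times2\B)}\leq C_N(a+b)$ for every $N$;
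\item $x(\cdot)$ is $Ca$-Lipschitz and $y(\cdot)$ is $Cb$-Lipschitz, and $(x_0,y_0)\in x(\B)\times y(\B)$;
\item every Knapp box of size $(a,b)$ containing $(x_0,y_0)$ lies in $x(\B)\times y(\B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c_0$ is small, then by compactness the three quantities in (\ref{curv}), evaluated at $(x_0,y_0)$, are bounded above and below in absolute value. Define coordinates by
\begin{align*}
a\xi_1&=(x-x_0)\cdot e,& ab\,\xi_2&=\Phi(x,y_0)-\Phi(x_0,y_0),\\
b\eta_1&=-\varkappa\,(y-y_0)\cdot e',& ab\,\eta_2&=\Phi(x_0,y).
\end{align*}
They are bounded on any Knapp box as in (3), and this determines $\B$. By the inverse function theorem the right hand sides are coordinates on neighbourhoods of $x_0$ and $y_0$ of a fixed size, with uniform bounds on all derivatives of the inverse maps. Hence, for small $c_0$,
\[
\frac{x(\xi)-x_0}{a}=\xi_1e+O(a+b),\qquad
\frac{y(\eta)-y_0}{b}=-\frac{\eta_1}{\varkappa}e'+O(a+b)
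\]
in $C^N(2\B)$ for every $N$. This gives (2) and (3). For (1), insert these expansions in
\begin{align}\label{mixed}
\Phi(x,y)={}&\Phi(x,y_0)-\Phi(x_0,y_0)+\Phi(x_0,y)\\
&+\sum_{i,j}(x-x_0)_i(y-y_0)_j\int_0^1\!\!\int_0^1\Phi_{x_iy_j}\big(x_0+s(x-x_0),y_0+t(y-y_0)\big)\,ds\,dt\notag
\end{align}
and divide by $ab$.
\end{proof}

\section{Statements of problems and theorems, and simple proofs}

We address two questions.

\begin{enumerate}
\item For which orders $\kappa$ is there a constant $C$ with
\begin{equation}\label{control}
\N_{p,q}^\kappa(\sigma,\omega)\leq C\,\A_{p,q}^\lambda(\sigma,\omega)\qquad\text{for all }\sigma,\omega\,?
\end{equation}
\item For which $p,q$ do Knapp boxes account for all incidences at a single scale?
\end{enumerate}

With $\Gamma$ as in (\ref{tau}), a direct computation gives
\begin{equation}\label{identity}
\frac qp+\frac{p'}{q'}-3=(p'+q)(1-\Gamma).
\end{equation}
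Thus the conditions $\tau=1$, $\ \frac1p-\frac1q\geq\frac1{p'+q}$, and $\frac qp+\frac{p'}{q'}\geq3$ are all equivalent.

\subsection{The two weight theorem}

\begin{theorem}\label{main}
Let $1<p,q<\infty$ and $0<\lambda\leq1$. Then (\ref{control}) holds for every $0<\kappa<\tau\lambda$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $1<p,q<\infty$ and $0<\lambda\leq1$, and suppose that $\Phi$ vanishes at some interior point of $X\times Y$. Then (\ref{control}) fails in each of the following cases:
\begin{enumerate}
\item $\kappa\geq\lambda$;
\item $\tau<1$ and $\kappa>\frac{2+\tau}{3}\lambda$;
\item $\tau<1$, $\kappa>\tau\lambda$, and $\Phi$ is the parabola (\ref{parabola}).
\end{enumerate}
\end{theorem}

So the first question is answered completely when $\tau=1$. For $\tau<1$ it is answered for the parabola, except at the single value $\kappa=\tau\lambda$, which we leave open. For other phases and $\tau<1$ we only locate the critical order between $\tau\lambda$ and $\frac{2+\tau}{3}\lambda$. We do not know whether a characteristic with tails controls the order $\kappa=\lambda<1$ throughout the range $\Gamma<1$.

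On the diagonal, $\tau=\frac{pp'}{pp'+1}$. For instance, the wave propagator $\sin\sqrt{-\Delta}/\sqrt{-\Delta}$ in the plane, applied to $f\sigma$, maps $L^2(\sigma)$ to $L^2(\omega)$ for compactly supported measures as soon as the characteristic of the circle is finite for some $\lambda\in(\frac58,1]$.

\subsection{The incidence theorem}

For $0<\delta\leq1$ set
\[
\K_{p,q}^\delta(\sigma,\omega)\equiv\sup_{ab\geq\delta}\ \frac{\delta}{ab}\,|E|_\omega^{\frac1q}|F|_\sigma^{\frac1{p'}},
\]
where $E\times F$ runs over the Knapp boxes of size $(a,b)$.

\begin{theorem}\label{incidence}
Let $1<p,q<\infty$ and $\Gamma(p,q)\leq1$. For every $\eps>0$ there is $C_\eps$ such that for all $\sigma,\omega$ and all $0<\delta\leq1$,
\begin{equation}\label{inc}
(\omega\times\sigma)\{|\Phi|\leq\delta\}\leq C_\eps\,\delta^{-\eps}\,\K_{p,q}^\delta(\sigma,\omega)\,|X|_\omega^{\frac1{q'}}|Y|_\sigma^{\frac1p}.
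\end{equation}
\end{theorem}

The range is sharp, by Lemma \ref{lattice} below with $\lambda=1$. The choice $p=\frac53$, $q=\frac52$ gives (\ref{intro}). For counting measures and $\Phi=\Psi$ it says the following. Suppose that $M$ points and $N$ lines have at most $K(ab/\delta)^{5/2}$ pairs in each Knapp box with $ab\geq\delta$. Then they have at most $C_\eps\delta^{-\eps}K^{2/5}(MN)^{3/5}$ incidences at distance $\delta$. When $M=N$ and $K=N^{1/3}$, this is the Szemer\'edi--Trotter bound $N^{4/3}$ up to the factor $C_\eps\delta^{-\eps}$. Our proof is by compactness and gives no value for $C_\eps$.

\subsection{Application to curved product fractional integrals}

Let $\Phi$ be the parabola (\ref{parabola}). Let $\N^{\alpha,\beta}$ be the two weight $L^p\to L^q$ norm for the kernel $|x_1-y_1|^{\alpha-1}|\Phi(x,y)|^{\beta-1}$, and put
\[
\A^{\alpha,\beta}\equiv\sup\ s^{\alpha-1}(ab)^{\beta-1}|E|_\omega^{\frac1q}|F|_\sigma^{\frac1{p'}},
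\]
taken over Knapp boxes of size $(a,b)$ on which $|x_1-y_1|\leq s$. Clearly $\A^{\alpha,\beta}\leq\N^{\alpha,\beta}$. Here is the curved counterpart of Lemma \ref{flat}.

\begin{corollary}
Let $1<p\leq q<\infty$, $0<\alpha<\alpha'<1$ and $0<\beta,\beta'<1$. The inequality $\N^{\alpha',\beta'}\leq C\A^{\alpha,\beta}$ holds for all measures if $1-\beta'<\tau(1-\beta)$, and fails if $1-\beta'>\tau(1-\beta)$.
\end{corollary}

\begin{proof}
Bound $|x_1-y_1|^{\alpha'-1}$ by $C\sum_ss^{\alpha'-1}\sum_j\one_{X_j}(x)\one_{Y_j}(y)$. Here $s\leq16$ is dyadic, $X_j=\{js\leq x_1<(j+1)s\}$, and $Y_j=\{(j-1)s\leq y_1<(j+2)s\}$. Since $|x_1-y_1|\leq2s$ on $X_j\times Y_j$,
\[
\A_{p,q}^{1-\beta}(\one_{Y_j}\sigma,\one_{X_j}\omega)\leq(2s)^{1-\alpha}\A^{\alpha,\beta}.
\]
Apply Theorem \ref{main} to each such pair of measures, sum in $j$ using bounded overlap and $p\leq q$, and then sum $s^{\alpha'-\alpha}$ in $s$. For the negative statement, the examples for cases (1) and (3) of Theorem \ref{sharp} can be placed where $|x_1-y_1|\approx1$; see the Appendix.
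\end{proof}

\section{Improving measures}\label{improving}

In this section we assume that
\begin{equation}\label{PL}
P\equiv\frac qp<2,\qquad L\equiv\frac{p'}{q'}<2,\qquad P+L>3.
\end{equation}
In particular $P,L>1$. Interchanging the two variables replaces $(p,q)$ by $(q',p')$, and so interchanges $P$ and $L$. It leaves $\Psi$ unchanged.

Let $\mu,\nu$ be probability measures on $\B$. We call a probability measure $\pi$ on $\B\times\B$ \emph{improving} for $(\mu,\nu)$ if
\begin{equation}\label{imp}
\pi(E\times F)\leq2\,\mu(E)^{\frac1{q'}}\nu(F)^{\frac1p}\qquad\text{for all Borel sets }E,F.
\end{equation}
Its marginals then satisfy $\pi_1\ll\mu$ and $\pi_2\ll\nu$.

\subsection{The dimension of an improving measure}

For a probability measure $m$ on the plane let $\dim m=\inf\{\dim_HE:m(E)>0\}$, the infimum being over Borel sets. This is also the essential infimum of the lower local dimension of $m$, which may be computed with discs or with dyadic squares; see \cite[Chapter 10]{Fal2}. Consequently, if $m\ll\mu$ and $0<d<\dim m$, there are compact sets $E_*$, of $m$-measure as close to $1$ as we like, such that
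\begin{equation}\label{frostman}
\mu(E_*\cap B(\xi,r))\leq Kr^d\qquad\text{for all }\xi\text{ and }r,
\end{equation}
with $K=K(E_*)<\infty$. Indeed, for large $k$ take a compact subset of the set of $\xi$ at which $\frac{dm}{d\mu}\geq\frac1k$ and $m(B(\xi,r))\leq kr^d$ for all $r$.

We use the following form of the Furstenberg set theorem.

\begin{theorem}[{Ren and Wang \cite[Theorem 1.1]{ReWa}}]\label{RW}
Let $0<\gamma\leq1$ and $0<t\leq2$. Suppose that $E\subset\R^2$ meets each line of a family of Hausdorff dimension at least $t$ in a set of Hausdorff dimension at least $\gamma$. Then
\[
\dim_HE\geq\min\Big\{\gamma+t,\ \frac{3\gamma+t}{2},\ \gamma+1\Big\}.
\]
\end{theorem}

\begin{proposition}\label{dimension}
Suppose that $\pi$ is improving for $(\mu,\nu)$, is supported in $\{\Psi=0\}$, and has $\dim\pi_1>0$ and $\dim\pi_2>0$. Then $\dim\pi_1\geq P$ and $\dim\pi_2\geq L$.
\end{proposition}

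\begin{proof}
Put $s=\dim\pi_1$ and $t=\dim\pi_2$. Disintegrate $d\pi(\xi,\eta)=d\pi^\eta(\xi)\,d\pi_2(\eta)$. For $\pi_2$-a.e.\ $\eta$, the probability measure $\pi^\eta$ is carried by the line $\ell_\eta=\{\xi:\Psi(\xi,\eta)=0\}$.

\textbf{Step 1}: We show that
\begin{equation}\label{fibre}
\dim\pi^\eta\geq\gamma\equiv s\Big(1-\frac1P\Big)\qquad\text{for }\pi_2\text{-a.e. }\eta.
\end{equation}
Fix $0<d<s$ and $0<\gamma_0<d(1-\frac1P)$. Let $E_*$ be as in (\ref{frostman}) for $m=\pi_1$, and let $F_*=\{\frac{d\pi_2}{d\nu}\geq\frac1k\}$. For a dyadic square $S$ of side $r$ define
\[
F_S=\{\eta\in F_*:\pi^\eta(S\cap E_*)>r^{\gamma_0}\},\qquad
w_S=\pi\big((S\cap E_*)\times F_S\big).
\]
Then $w_S\geq r^{\gamma_0}\pi_2(F_S)\geq r^{\gamma_0}\nu(F_S)/k$, so (\ref{imp}) gives
\[
w_S\leq2\mu(S\cap E_*)^{\frac1{q'}}\big(kr^{-\gamma_0}w_S\big)^{\frac1p},
\qquad\text{that is,}\qquad
w_S\leq C_k\,\mu(S\cap E_*)^{L}\,r^{-\gamma_0\frac{p'}{p}}.
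\]
Since $L-1=\frac{p'}{p}(1-\frac1P)$, summing over the squares of side $r$ and using (\ref{frostman}) yields
\[
\sum_Sw_S\leq C_{k,K}\,r^{\frac{p'}{p}\left(d(1-\frac1P)-\gamma_0\right)}.
\]
This is summable over dyadic $r\leq1$. By the Borel--Cantelli lemma, for $\pi$-a.e.\ $(\xi,\eta)\in E_*\times F_*$ we have $\pi^\eta(S\cap E_*)\leq\ell(S)^{\gamma_0}$ for all sufficiently small dyadic squares $S\ni\xi$. Hence for $\pi_2$-a.e.\ $\eta\in F_*$, the restriction of $\pi^\eta$ to $E_*$ vanishes on sets of dimension less than $\gamma_0$. Now let $E_*$ and $F_*$ run through sequences that exhaust $\pi_1$ and $\pi_2$, and let $\gamma_0\uparrow\gamma$. This proves (\ref{fibre}).

\textbf{Step 2}: Let $E$ be a Borel set with $\pi_1(E)>0$. The set of $\eta$ for which $\pi^\eta$ is carried by $\ell_\eta$, $\dim\pi^\eta\geq\gamma$, and $\pi^\eta(E)>0$ has positive $\pi_2$-measure, and so has dimension at least $t$. For these $\eta$ we have $\dim_H(E\cap\ell_\eta)\geq\gamma$. The map $\eta\mapsto\ell_\eta$ is bi-Lipschitz on $\B$, and $0<\gamma\leq1$. So Theorem \ref{RW} applies to $E$, and taking the infimum over $E$ gives
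\[
s\geq\min\Big\{\gamma+t,\ \frac{3\gamma+t}{2},\ \gamma+1\Big\}.
\]
If $s<P$ then $s<\gamma+1$. Hence either $t\leq s-\gamma=s/P$, or $t\leq2s-3\gamma=(3-P)s/P$. As $3-P>1$, the second inequality holds in both cases. Together with the symmetric statement, we have shown that
\[
s<P\ \Longrightarrow\ t\leq\frac{3-P}{P}\,s,\qquad\qquad
t<L\ \Longrightarrow\ s\leq\frac{3-L}{L}\,t.
\]
Suppose that $s<P$. Then $t<3-P<L$, so both conclusions hold. Multiplying them and cancelling $st>0$ gives $PL\leq(3-P)(3-L)$, which contradicts $P+L>3$. Thus $s\geq P$, and by symmetry $t\geq L$.
\end{proof}

\subsection{Sobolev smoothing}

We recall a standard consequence of H\"ormander's $L^2$ theorem for Fourier integral operators; see \cite{Hor}, \cite{PhSt} and \cite[Chapters IX and XI]{Ste}. If $\chi\in C_c^\infty(\R^2\times\R^2)$ and $\Theta$ satisfies the rotational curvature condition on the support of $\chi$, then
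\[
R_\Theta h(\xi)=\int\boldsymbol{\delta}_0(\Theta(\xi,\eta))\,\chi(\xi,\eta)h(\eta)\,d\eta
\]
maps $H^{\theta-\frac12}(\R^2)$ to $H^\theta(\R^2)$ for each real $\theta$. The bound depends only on $\theta$, on $\chi$, on finitely many derivatives of $\Theta$, and on lower bounds for the quantities in (\ref{curv}).

The next lemma is Falconer's argument \cite{Fal}, in the form given by Eswarathasan, Iosevich and Taylor \cite{EsIoTa}. We include the proof because we assume the growth conditions only down to a given scale.

\begin{lemma}\label{smoothing}
Let $1<d_1,d_2<2$ with $d_1+d_2>3$, and let $C_0\geq1$. Suppose that $\Theta$ is smooth and sufficiently close to $\Psi$ in $C^N(2\B\times2\B)$, where $N=N(d_1,d_2)$. Let $r\leq1$ be dyadic, let $K\geq1$, and let $\mu,\nu$ be measures on $\B$ of mass at most $1$ such that
\begin{equation}\label{growth}
\mu(S)\leq K\ell(S)^{d_1},\qquad\nu(S)\leq K\ell(S)^{d_2}
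\end{equation}
for all dyadic squares $S$ with $r\leq\ell(S)\leq1$. Then
\[
(\mu\times\nu)\{|\Theta|\leq C_0r\}\leq CKr,
\]
where $C$ depends only on $d_1,d_2,C_0$ and $\B$.
\end{lemma}

\begin{proof}
Let $\mu_r,\nu_r$ be the convolutions of $\mu,\nu$ with the $L^1$ normalized dilate to scale $r$ of a fixed nonnegative smooth bump supported in the unit disc. These measures give mass at most $CK\varrho^{d_1}$ and $CK\varrho^{d_2}$ to every disc of radius $\varrho>0$. Choose $\theta$ with $2-2\theta<d_1$ and $1+2\theta<d_2$. Then $0<\theta<\frac12$, and
\[
\|\mu_r\|_{H^{-\theta}}^2\leq C\iint\frac{d\mu_r\,d\mu_r}{|\xi-\xi'|^{2-2\theta}}\leq CK,\qquad
\|\nu_r\|_{H^{\theta-\frac12}}^2\leq C\iint\frac{d\nu_r\,d\nu_r}{|\eta-\eta'|^{1+2\theta}}\leq CK.
\]
Fix $\chi$ supported inside $2\B\times2\B$ and equal to $1$ on $\frac32\B\times\frac32\B$. The quantities in (\ref{curv}) vanish nowhere for $\Psi$, so the operators $R_{\Theta-z}$, $z\in\R$, are uniformly bounded. Since $\Theta$ is Lipschitz, the coarea formula gives
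\[
(\mu\times\nu)\{|\Theta|\leq C_0r\}\leq(\mu_r\times\nu_r)\{|\Theta|\leq Cr\}
=\int_{|z|\leq Cr}\langle R_{\Theta-z}\nu_r,\mu_r\rangle\,dz\leq CKr.\qedhere
\]
\end{proof}

\subsection{Passing through the scales}

\begin{proposition}\label{scales}
Let $\Theta_n\to\Psi$ in $C^\infty(2\B\times2\B)$ and $\rho_n\downarrow0$. Let $\mu_n,\nu_n$ be probability measures on $\B$ with
\[
I_n\equiv(\mu_n\times\nu_n)\{|\Theta_n|\leq\rho_n\}>0,\qquad\text{and put}\qquad
\pi_n\equiv I_n^{-1}\one_{\{|\Theta_n|\leq\rho_n\}}\,\mu_n\times\nu_n.
\]
Suppose that
\begin{enumerate}
\item[(a)] $\pi_n$ is improving for $(\mu_n,\nu_n)$;
\item[(b)] there are $C,\eps>0$ such that both marginals of $\pi_n$ give mass at most $Cr^\eps$ to each disc of radius $r\geq\rho_n$.
\end{enumerate}
Then $\liminf_{n\to\infty}I_n/\rho_n<\infty$.
\end{proposition}

\begin{proof}
\textbf{Step 1}: \emph{The limit.} Pass to a subsequence along which $\mu_n,\nu_n,\pi_n$ converge weakly to $\mu,\nu,\pi$. Then $\pi$ is supported in $\{\Psi=0\}$, and by (b) both of its marginals have dimension at least $\eps$. For open sets $U,V$, (a) gives $\pi(U\times V)\leq2\mu(\overline U)^{1/q'}\nu(\overline V)^{1/p}$. This implies (\ref{imp}) for compact sets, and then for Borel sets by regularity. So Proposition \ref{dimension} applies to $\pi$.

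Fix $d_1<P$ and $d_2<L$ with $d_1+d_2>3$, and note that $1<d_1,d_2<2$. By (\ref{frostman}) there are $K\geq1$ and compact sets $E_*,F_*$ with $\pi(E_*\times F_*)>\frac34$ such that
\[
\mu(E_*\cap\overline S)<K\ell(S)^{d_1},\qquad\nu(F_*\cap\overline S)<K\ell(S)^{d_2}
\]
for all dyadic squares $S$. Let $k_0$ be a large integer, to be chosen below independently of $n$. Only finitely many squares with $2^{-k_0}\leq\ell(S)\leq1$ meet $\B$. For these squares the strict inequalities persist when $E_*,F_*$ are replaced by the closures of small open neighbourhoods $E_{k_0},F_{k_0}$. Hence for all large $n$ we have $\pi_n(E_{k_0}\times F_{k_0})>\frac34$, and the following holds with $k=k_0$:
\begin{equation}\label{Hk}
\one_{E_k}\mu_n\text{ and }\one_{F_k}\nu_n\text{ satisfy (\ref{growth}) for }2^{-k}\leq\ell(S)\leq1.
\end{equation}
Fix such an $n$, so large that $\rho_n\leq2^{-k_0}$ and that Lemma \ref{smoothing} applies to $\Theta_n$.

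\textbf{Step 2}: \emph{Pruning.} Let $k>k_0$ with $r\equiv2^{-k}\geq\rho_n$, and suppose that $E_{k-1},F_{k-1}$ satisfy (\ref{Hk}) at level $k-1$. For a dyadic square $S$ of side $r$ meeting $\B$, with center $\xi_S$, put
\[
m_S=\mu_n(E_{k-1}\cap S),\qquad
T_S=\{\eta\in F_{k-1}:|\Theta_n(\xi_S,\eta)|\leq C_1r\},\qquad t_S=\nu_n(T_S).
\]
Here $C_1$ is one plus a common Lipschitz constant of the $\Theta_n$. Then $\pi_n$ restricted to $S\times F_{k-1}$ is carried by $S\times T_S$, and $|\Theta_n|\leq2C_1r$ on $S\times T_S$. Lemma \ref{smoothing} at scale $2r$ gives
\[
\sum_Sm_St_S\leq CKr.
\]
Call $S$ \emph{heavy} if $m_S>Kr^{d_1}$, and obtain $E_k$ by removing the heavy squares from $E_{k-1}$. By (a) and H\"older's inequality,
\begin{align*}
\pi_n\big((E_{k-1}\setminus E_k)\times F_{k-1}\big)
&\leq2\sum_{S\text{ heavy}}m_S^{\frac1{q'}}t_S^{\frac1p}
\leq2\Big(\sum_Sm_St_S\Big)^{\frac1p}\Big(\sum_{S\text{ heavy}}m_S^{1-\frac{p'}{q}}\Big)^{\frac1{p'}}\\
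&\leq C_K\,r^{\frac1p-\frac{d_1}{q}}.
\end{align*}
In the last line we used $m_S^{-p'/q}\leq r^{-d_1p'/q}$ and $\sum m_S\leq1$. Define $F_k$ symmetrically, by removing the squares with $\nu_n(F_{k-1}\cap S)>Kr^{d_2}$. The same argument gives
\[
\pi_n\big(E_{k-1}\times(F_{k-1}\setminus F_k)\big)\leq C_K\,r^{\frac1{q'}-\frac{d_2}{p'}}.
\]
The sets $E_k,F_k$ satisfy (\ref{Hk}), so the construction continues.

\textbf{Step 3}: \emph{Conclusion.} Both exponents of $r$ above are positive, because $d_1<\frac qp$ and $d_2<\frac{p'}{q'}$. The constant $C_K$ depends on neither $n$ nor $k_0$. We may therefore choose $k_0$ so that the mass removed for all $k>k_0$ together is less than $\frac14$. Let $k$ be the largest integer with $2^{-k}\geq\rho_n$. By (\ref{Hk}) and Lemma \ref{smoothing},
\[
\frac12\leq\pi_n(E_k\times F_k)=I_n^{-1}(\one_{E_k}\mu_n\times\one_{F_k}\nu_n)\{|\Theta_n|\leq\rho_n\}\leq\frac{CK\rho_n}{I_n}.
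\]
Thus $I_n/\rho_n\leq2CK$ for all large $n$ in the subsequence.
\end{proof}

\section{Proof of Theorem \ref{incidence}}

Write
\[
B_\delta(E,F)\equiv(\omega\times\sigma)\{(x,y)\in E\times F:|\Phi(x,y)|\leq\delta\},
\]
and abbreviate $\K=\K_{p,q}^\delta(\sigma,\omega)$. We may assume that both measures are nonzero. The box $X\times Y$ shows that
\begin{equation}\label{Klower}
\K\geq c\,\delta\,|X|_\omega^{\frac1q}|Y|_\sigma^{\frac1{p'}},
\end{equation}
so it suffices to consider small $\delta$.

\subsection{Indices satisfying (\ref{PL})}

Fix $0<\eps<\frac14$. Call a Knapp box of size $(a,b)$ \emph{admissible} if $a,b\leq\delta^\eps$ and $ab\geq\delta$. Let $\mathcal S$ be the least constant such that
\begin{equation}\label{S}
B_\delta(E,F)\leq\mathcal S\,(ab)^\eps\,|E|_\omega^{\frac1{q'}}|F|_\sigma^{\frac1p}
\end{equation}
for all admissible boxes. It is finite since $B_\delta(E,F)\leq|E|_\omega|F|_\sigma$ and $ab\geq\delta$.

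\begin{claim}
There are $C$ and $\delta_0>0$ such that $\mathcal S\leq C\delta^{-\eps}\K$ for all measures and all $\delta\leq\delta_0$.
\end{claim}

\begin{proof}
If not, then for each $n$ there are $\delta\leq\frac1n$ and measures with $\mathcal S>n\delta^{-\eps}\K$. We suppress the index $n$. Choose an admissible box $E\times F$, of size $(a,b)$, with
\begin{equation}\label{near}
B_\delta(E,F)>\tfrac12\,\mathcal S\,(ab)^\eps|E|_\omega^{\frac1{q'}}|F|_\sigma^{\frac1p}.
\end{equation}
For large $n$ we can apply Lemma \ref{rescale} at a point of $E\times F$. Let $\mu$ and $\nu$ be the probability measures $\one_E\omega/|E|_\omega$ and $\one_F\sigma/|F|_\sigma$, written in the coordinates $\xi$ and $\eta$. Put
\[
\rho=\frac{\delta}{ab},\qquad I=(\mu\times\nu)\{|\Theta|\leq\rho\}=\frac{B_\delta(E,F)}{|E|_\omega|F|_\sigma},
\]
and define $\pi$ as in Proposition \ref{scales}. Since $a,b\leq\delta^\eps$, we have $\Theta\to\Psi$ in $C^\infty$ as $n\to\infty$. By (\ref{near}) and the definition of $\K$,
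\[
\tfrac12\,\mathcal S\,\delta^\eps<I\,|E|_\omega^{\frac1q}|F|_\sigma^{\frac1{p'}}\leq\frac{I}{\rho}\,\K.
\]
Hence $I/\rho\geq n/2$. As $I\leq1$ we get $\rho\to0$, and along a subsequence $\rho$ decreases. We now verify (a) and (b) of Proposition \ref{scales}, which will give a contradiction.

Every product subset $E'\times F'$ of $E\times F$ is an admissible box of size $(a,b)$. Dividing (\ref{S}) for $E'\times F'$ by (\ref{near}) gives (a).

For (b), let $D$ be a disc of radius $r\geq\rho$ containing a point $\xi'\in\B$. Let
\[
E'=E\cap x(D\cap\B),\qquad F'=F\cap\{y(\eta):\eta\in\B,\ |\Theta(\xi',\eta)|\leq Cr\}.
\]
If $C$ is large enough, the Lipschitz bound on $\Theta$ shows that $B_\delta(E',F)=B_\delta(E',F')$. Moreover $\diam E'\leq C_2ra$, and $|\Phi|\leq C_2rab$ on $E'\times F'$, for some constant $C_2\geq1$. So $E'\times F'$ is a Knapp box of size $(C_2ra,b)$. If $C_2r\leq1$ it is admissible, since $rab\geq\delta$. In that case (\ref{S}) and (\ref{near}) give
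\[
\pi_1(D)=\frac{B_\delta(E',F')}{B_\delta(E,F)}\leq2(C_2r)^\eps .
\]
If $C_2r>1$ this bound is trivial. The second marginal is treated in the same way, with boxes of size $(a,C_2rb)$. This proves (b), and hence the claim.
\end{proof}

Now partition each of $X$ and $Y$ into $O(\delta^{-4\eps})$ Borel sets of diameter at most $c\delta^{2\eps}$. If $c$ and $\delta$ are small and a product of two such sets meets $\{|\Phi|\leq\delta\}$, then $|\Phi|\leq\delta^{2\eps}$ on that product. It is therefore an admissible box of size $(\delta^\eps,\delta^\eps)$. Summing (\ref{S}) over these products and using the claim,
\[
B_\delta(X,Y)\leq C\delta^{-9\eps}\,\K\,|X|_\omega^{\frac1{q'}}|Y|_\sigma^{\frac1p}.
\]
Since $\eps$ is arbitrary, this is (\ref{inc}).

\subsection{The remaining indices}

Suppose only that $\Gamma=\Gamma(p,q)\leq1$. By homogeneity we may take $\sigma$ and $\omega$ to be probability measures. For $0<t\leq1/\Gamma$ define $p_t,q_t\in(1,\infty)$ by
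\begin{equation}\label{pt}
\frac1{q_t}=\frac tq,\qquad\frac1{p_t'}=\frac t{p'},\qquad\text{so that}\qquad\Gamma(p_t,q_t)=t\,\Gamma .
\end{equation}
At $t=1/\Gamma$ we have $p_t<q_t$. The two ratios $q_t/p_t$ and $p_t'/q_t'$ then exceed $1$, and by (\ref{identity}) their sum is $3$, so both are less than $2$. Thus $(p_t,q_t)$ satisfies (\ref{PL}) for all $t$ slightly less than $1/\Gamma$, and for these $t$ we have proved
\[
B_\delta(X,Y)\leq C\delta^{-\eps}\,\K_{p_t,q_t}^\delta(\sigma,\omega).
\]
If $\Gamma<1$ we can take $t\geq1$, and then $\K_{p_t,q_t}^\delta\leq\K$. If $\Gamma=1$ we take $t<1$ close to $1$. Then $\delta/ab\leq(\delta/ab)^t$ and (\ref{Klower}) give $\K_{p_t,q_t}^\delta\leq\K^t\leq C\delta^{t-1}\K$. In both cases (\ref{inc}) follows. \qed

\section{Proof of Theorem \ref{main}}

By homogeneity assume that $|X|_\omega=|Y|_\sigma=1$. Write $\A=\A_{p,q}^\lambda(\sigma,\omega)$, which we may assume is finite. By (\ref{total}), $\A\geq c$. Fix $\eps>0$ with $\kappa<\tau\lambda-2\eps$.

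We begin with indicator functions. Let $U\subset X$ and $V\subset Y$ have positive measure, and put
\[
\mu=\frac{\one_U\omega}{|U|_\omega},\qquad\nu=\frac{\one_V\sigma}{|V|_\sigma},\qquad
M=\A\,|U|_\omega^{-\frac1q}|V|_\sigma^{-\frac1{p'}}\geq c.
\]
Every Knapp box of size $(a,b)$ satisfies $\mu(E)^{1/q}\nu(F)^{1/p'}\leq M(ab)^\lambda$. The indices $(p_\tau,q_\tau)$ defined by (\ref{pt}) have $\Gamma(p_\tau,q_\tau)=\tau\Gamma\leq1$. So Theorem \ref{incidence} and the inequality $\tau\lambda\leq1$ give
\[
(\mu\times\nu)\{|\Phi|\leq\delta\}\leq C\delta^{-\eps}\sup_{ab\geq\delta}\frac{\delta}{ab}\big(M(ab)^\lambda\big)^\tau
\leq C\delta^{\tau\lambda-\eps}M^\tau\leq C\delta^{\tau\lambda-\eps}M.
\]
In other words,
\begin{equation}\label{restricted}
B_\delta(U,V)\leq C\delta^{\tau\lambda-\eps}\,\A\,|U|_\omega^{\frac1{q'}}|V|_\sigma^{\frac1p}.
\end{equation}

Now let $f,g\geq0$ with $\|f\|_{L^p(\sigma)}=\|g\|_{L^{q'}(\omega)}=1$. Write $f=f_0+f_1$, where $f_0$ is the part of $f$ on which $\delta\leq f\leq\delta^{-1/(p-1)}$. Then $\int f_1\,d\sigma\leq2\delta$. Moreover, $f_0$ is dominated by a sum of $O(\log\frac2\delta)$ functions $2^{j+1}\one_{V_j}$ with $2^j|V_j|_\sigma^{1/p}\leq1$. Split $g=g_0+g_1$ in the same way, using $q'$ in place of $p$. Since $f$ and $g$ have integral at most $1$, the terms involving $f_1$ or $g_1$ contribute at most $4\delta$ to the integral below. Applying (\ref{restricted}) to the other terms, we obtain
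\[
\iint_{|\Phi|\leq\delta}g(x)f(y)\,d\omega(x)\,d\sigma(y)\leq4\delta+C\Big(\log\frac2\delta\Big)^2\delta^{\tau\lambda-\eps}\A\leq C\delta^{\tau\lambda-2\eps}\A.
\]
Finally, $|\Phi|^{-\kappa}\leq1+C\sum_{k\geq0}2^{k\kappa}\one_{\{|\Phi|\leq2^{-k}\}}$. Hence
\[
\int T_\kappa(f\sigma)\,g\,d\omega\leq1+C\A\sum_{k\geq0}2^{-k(\tau\lambda-2\eps-\kappa)}\leq C\A,
\]
and (\ref{control}) follows by duality. \qed

\section{Appendix}

Here we prove Theorem \ref{sharp}. Let $(x_0,y_0)$ be an interior zero of $\Phi$.

\subsection{The Dirac mass}

Case (1) follows from a version of the Dirac mass example in \cite{SaWa}. Since $\nabla_x\Phi(x_0,y_0)\neq0$, for all large $j$ there are points $x^j\in X$, tending to $x_0$, with $\Phi(x^j,y_0)=2^{-j}$. Let $\sigma$ be the unit mass at $y_0$, and let $\omega$ give mass $2^{-j\lambda q}$ to $x^j$. A Knapp box $E\times F$ with $y_0\in F$ contains only those $x^j$ with $2^{-j}\leq ab$. Thus $|E|_\omega\leq C(ab)^{\lambda q}$, and the characteristic is finite. On the other hand, for $\kappa\geq\lambda$,
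\[
\|T_\kappa\sigma\|_{L^q(\omega)}^q=\sum_j2^{j(\kappa-\lambda)q}=\infty.
\]
For the parabola we may take $x_0=(1,1)$ and $y_0=(0,0)$, so that $x_1-y_1\approx1$ on the supports.

\subsection{Sharpness of the factor $\tau$}

We use Elekes's grid \cite{Ele}, an extremal configuration for the Szemer\'edi--Trotter theorem.

\begin{lemma}\label{lattice}
Let $\Gamma>1$ and $0<\lambda\leq1$. For all small $\rho>0$ there are probability measures $\mu$ on $[0,1]\times[0,2]$ and $\nu$ on $[0,1]\times[-1,1]$ with the following properties. If $\Theta$ is any function with $|\Theta-\Psi|\leq\rho$ on the product of these rectangles, then
\begin{enumerate}
\item $(\mu\times\nu)\{|\Theta|\leq3\rho\}\geq c\rho^{\tau\lambda}$;
\item $\mu(E)^{\frac1q}\nu(F)^{\frac1{p'}}\leq C\Delta^\lambda$ whenever $|\Theta|\leq\Delta$ on $E\times F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=\frac1q$ and $v=\frac1{p'}$, so that $\Gamma=u+v+\frac{uv}{u+v}$. Define $R$, $m$, $n$ and $h$ by
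\[
\rho^\lambda=R^{-(u+v)^2-uv},\qquad m=\lceil R^v\rceil,\qquad n=\lceil R^u\rceil,\qquad h=\frac1{mn}.
\]
Then $h\approx R^{-(u+v)}=\rho^{\tau\lambda}$. Since $\tau\lambda<1$, we have $\rho\leq h/6$ for small $\rho$. Let $\mu$ and $\nu$ be uniformly distributed on the points
\[
\xi=\Big(\frac im,\ jh+2\rho\Big),\quad1\leq i\leq m,\ 1\leq j\leq mn,\qquad\quad
\eta=\Big(\frac kn,\ lh\Big),\quad1\leq k\leq n,\ |l|\leq mn.
\]
Their atoms have mass at most $h/m$ and $h/n$ respectively, and $\Psi(\xi,\eta)=(j+l-ik)h+2\rho$. Call a pair \emph{incident} if $j+l=ik$. Then $\rho\leq|\Theta|\leq3\rho$ at incident pairs, and $|\Theta|\geq h/2$ at all other pairs. Each triple $(i,j,k)$ determines one incident pair, so these pairs have total measure $(2mn+1)^{-1}\geq h/3$. This proves (1).

For (2), we may assume that $E$ and $F$ are nonempty sets of atoms and that $\Delta\leq1$.

\textbf{Case 1}: $\Delta<h/2$. All pairs in $E\times F$ are incident, and $\Delta\geq\rho$. Two distinct points lie on at most one line, so $E$ or $F$ is a singleton. Each $\xi$ is incident to at most $n$ points $\eta$, and each $\eta$ to at most $m$ points $\xi$. Hence
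\[
\mu(E)^u\nu(F)^v\leq h^{u+v}\max\{m^{-u},n^{-v}\}\leq\rho^\lambda\leq\Delta^\lambda.
\]

\textbf{Case 2}: $\Delta\geq h/2$. Now $|\Psi|\leq2\Delta$ on $E\times F$. Let $a,b\leq1$ be the diameters of the projections of $E$ and $F$ to the first coordinate. The identity
\[
(\xi_1-\xi_1')(\eta_1-\eta_1')=\Psi(\xi,\eta')+\Psi(\xi',\eta)-\Psi(\xi,\eta)-\Psi(\xi',\eta')
\]
gives $ab\leq8\Delta$. At most $am+1$ values of $i$ occur in $E$, each with at most $4\Delta/h+1\leq6\Delta/h$ values of $j$. Thus $\mu(E)\leq6\Delta(a+\frac1m)$, and likewise $\nu(F)\leq6\Delta(b+\frac1n)$. It follows that
\[
\mu(E)^u\nu(F)^v\leq C\Delta^{u+v}\big(a^ub^v+R^{-uv}\big).
\]
Here $a^ub^v\leq(ab)^{\frac{uv}{u+v}}$ and $R^{-uv}\approx h^{\frac{uv}{u+v}}$, and both are at most $C\Delta^{\frac{uv}{u+v}}$. So the right hand side is at most $C\Delta^\Gamma\leq C\Delta^\lambda$.
\end{proof}

For the parabola (\ref{parabola}), the change of variables
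\[
\xi=(x_1-1,\ x_2-x_1^2),\qquad\eta=(-2y_1,\ -y_2-y_1^2+2y_1)
\]
gives $\Phi(x,y)=\Psi(\xi,\eta)$ exactly. It carries $\mu$ and $\nu$ to measures $\omega$ and $\sigma$ on $[-6,6]^2$, with $1\leq x_1-y_1\leq\frac52$ on their supports. By Lemma \ref{lattice}, and testing on $f=g=1$,
\[
\A_{p,q}^\lambda(\sigma,\omega)\leq C,\qquad
\N_{p,q}^\kappa(\sigma,\omega)\geq\iint|\Phi|^{-\kappa}\,d\omega\,d\sigma\geq c\rho^{\tau\lambda-\kappa}.
\]
Letting $\rho\to0$ proves case (3).

\subsection{Sharpness of the range for every phase}

Apply Lemma \ref{rescale} at $(x_0,y_0)$ with $a=b=r\equiv c\rho$, where $c$ is so small that $|\Theta-\Psi|\leq\rho$ on $2\B\times2\B$. For small $\rho$, the maps $x(\cdot)$ and $y(\cdot)$ carry the measures of Lemma \ref{lattice} to measures $\omega$ on $X$ and $\sigma$ on $Y$. Since $\Phi=r^2\Theta$ in these coordinates,
\[
\A_{p,q}^\lambda(\sigma,\omega)\leq Cr^{-2\lambda},\qquad
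\N_{p,q}^\kappa(\sigma,\omega)\geq c\,(r^2\rho)^{-\kappa}\rho^{\tau\lambda}.
\]
The ratio of norm to characteristic is at least $c\rho^{(2+\tau)\lambda-3\kappa}$. This proves case (2), and completes the proof of Theorem \ref{sharp}. \qed

\end{document}
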